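\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\In}{In}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Moser-Tardos distribution without witness trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harris \& Srinivasan showed that the intermediate configurations of the Moser-Tardos (MT) algorithm resemble samples from the original product distribution, and that true bad events can therefore be found quickly. Their argument extends the theory of witness trees. We give a short proof from first principles, which never records the history of a resampling. We regard a run as a path in a random directed graph on the vectors of resampling counts, and we bound the expected number of reachable vectors by deleting one bad event at a time.

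The proof works under the cluster-expansion criterion, with no slack and for any rule of choosing bad events, and it gives a slightly stronger inequality. Convergence of the algorithm is a special case. The general theorems of Harris \& Srinivasan on running time, on partial avoidance of bad events, and on R\'enyi entropy follow in a few lines each.
\end{abstract}

\smallbreak \noindent \textbf{Key words and phrases:} Lov\'asz Local Lemma, Moser-Tardos algorithm, MT-distribution, resampling table, independence polynomial.

\section{Introduction}
The algorithm of Moser \& Tardos \cite{mt} constructs the objects promised by the Lov\'asz Local Lemma (LLL). Most of its time is usually spent looking for a bad event to resample. Harris \& Srinivasan \cite{hs} observed that this search is performed on nearly random inputs, and they used the observation to speed up many applications. We give a simpler proof of the theorem behind these speed-ups.

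Let $X_1, \dots, X_n$ be independent discrete variables, with joint distribution $\Omega$. Each \emph{event} $E$ comes with a set $\var(E) \subseteq [n]$ of variables which determine it. We fix a finite family $\cB$ of \emph{bad events}, each with at least one variable. The neighborhood $N(E)$ consists of the bad events sharing a variable with $E$; in particular $B \in N(B)$ for $B \in \cB$. A set of bad events is \emph{independent} if no two of its members share a variable. The MT algorithm has two steps:
\begin{enumerate}
\item[1.] Sample all the variables according to $\Omega$.
\item[2.] As long as some bad event holds, pick one such event $B$ and draw new values for the variables in $\var(B)$.
\end{enumerate}
The rule for picking $B$ may be randomized and may depend on the entire past. Let $T \leq \infty$ be the number of resamplings, let $B^t$ be the $t^{\text{th}}$ event resampled, and let $X^t$ be the configuration just after that resampling, with $X^0$ the initial one. Statements about $B^t$ or $X^t$ count as false when $t > T$. We write $P_\Omega$ for probabilities under $\Omega$, and $P$ for probabilities over the run.

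Given weights $\mu: \cB \to [0,\infty)$, define for each $\cA \subseteq \cB$ and each event $E$
$$
Z(\cA) = \sum_{\substack{I \subseteq \cA \\ \text{$I$ independent}}} \prod_{B \in I} \mu(B), \qquad \qquad \theta(E) = P_\Omega(E)\, Z(N(E)).
$$
The \emph{cluster-expansion criterion} \cite{bfps,pegden}, which is implied by the symmetric and asymmetric LLL criteria, is the condition
\begin{equation}
\label{criterion}
\theta(B) \leq \mu(B) \qquad \text{for all $B \in \cB$.}
\end{equation}

\begin{theorem}
\label{main-thm}
Assume (\ref{criterion}), and let $E$ be any event. Then for every $B \in \cB$,
\begin{equation}
\label{main1}
\sum_{t \geq 1} P\bigl( B^t = B \wedge E(X^t) \bigr) \;\leq\; \mu(B)\, P_\Omega(E)\, Z\bigl(N(E) \setminus N(B)\bigr) \;\leq\; \mu(B)\, \theta(E).
\end{equation}
Moreover,
\begin{equation}
\label{main2}
P\bigl( \text{$E(X^t)$ holds for some $t \geq 0$} \bigr) \leq \theta(E).
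\end{equation}
\end{theorem}

The outer inequality in (\ref{main1}) is the central estimate of Harris \& Srinivasan \cite[Lemma 2.6]{hs}; the middle expression is a small sharpening. Inequality (\ref{main2}) is the bound of Haeupler, Saha \& Srinivasan \cite{hss}, in the form given in \cite{hs}. If $E$ is the sure event, with no variables, then (\ref{main1}) says that $B$ is resampled at most $\mu(B)$ times in expectation. So the algorithm terminates almost surely, which is the theorem of \cite{mt,pegden}. We assume none of these results.

\smallskip \noindent \textbf{(a) A proof by one induction.} The whole proof of Theorem~\ref{main-thm} is in Section~\ref{proof-sec}. It consists of three observations about a random directed graph and an induction on a single recurrence.

\smallskip \noindent \textbf{(b) The consequences in full.} We deduce the two running-time theorems of \cite{hs}, and also its general theorems on partial avoidance and entropy, with the same hypotheses and constants. All of these concern independent variables. We do not revisit the problem-specific search procedures of \cite{hs}, or its application to Latin transversals, which uses a different algorithm on permutations.

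\subsection{Technical overview}
The proof in \cite{hs} starts from the Witness Tree Lemma of \cite{mt}, the bound on the total weight of witness trees \cite{mt,pegden}, and the extension of both to arbitrary root events \cite{hss}. It then introduces trees with two distinguished nodes, extends the Witness Tree Lemma to them, and splits each into two ordinary trees.

The simplest earlier routes that we know of replace trees by stable set sequences \cite{ks} or by witness DAGs \cite{hh,hik}. The plan is still the same. One defines a class of histories, extracts a history from the run, bounds the probability of each fixed history by a product, and sums these products in a separate combinatorial argument. The analysis of Giotis et al.\ \cite{gkpt} uses a recurrence, but it concerns the convergence of a particular recursive implementation. Mishra \& Tsintsilidas \cite{mits} recently removed the infinite branching process from the analysis of \cite{mt}, while keeping the witness trees.

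We keep only a vector $u$ which counts how often each bad event has been resampled. Once all random values have been drawn in advance, $u$ determines the current configuration. Whether the actual run visits $u$ may depend on that configuration, since the selection rule is adaptive. But whether \emph{some} legal run reaches $u$ depends only on values which have already been discarded. So the configuration at a reachable vector has distribution exactly $\Omega$, and all that remains is to count reachable vectors. We classify these by their possible last steps. The expected counts then obey a deletion recurrence, which we compare directly with the one for $Z$. There is no class of histories to define, and no step corresponding to the Witness Tree Lemma.

Several ingredients are borrowed. The resampling table is from \cite{mt}, and Haeupler \& Harris \cite{hh} consider all the runs on a fixed table at once. Our set of possible last steps plays the role of the sinks of a witness DAG, or the maximal pieces of a heap \cite{viennot}. Exchanging two independent resamplings is the basis of the theory of commutative algorithms \cite{kolmogorov,iliopoulos,hik}. This exchange, and the independence of current values from discarded ones, also drive the analysis of partial rejection sampling on extremal instances \cite{gjl,jerrum}. The two properties of $Z$ that we use are standard; see, e.g., \cite{hv}. What we add is the choice of the quantity to count (Definition~\ref{v-def}), and the recurrence for it (Lemma~\ref{count-lemma}).

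\subsection{Outline}
Section~\ref{proof-sec} proves Theorem~\ref{main-thm}. Section~\ref{search-sec} derives the running-time bounds. Sections~\ref{partial-sec} and~\ref{entropy-sec} treat partial avoidance and entropy. Section~\ref{other-sec}, which is not needed for the rest, adapts the proof to Shearer's criterion and to lopsided dependency.

\section{Reachable points and the MT-distribution}
\label{proof-sec}
Draw a table of independent cells $R(i,j)$, for $i \in [n]$ and $j \geq 0$, where $R(i,j)$ has the distribution of $X_i$. Whenever the algorithm needs a value for $X_i$, it takes the next unused cell among $R(i,0), R(i,1), \dots$. This does not change the distribution of the run.

A \emph{point} is a vector $u = (u_B)_{B \in \cB}$ of non-negative integers. We write $|u| = \sum_B u_B$, and we let $e_B$ be the unit vector in coordinate $B$. Each point has a configuration $X[u]$, given by
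$$
X[u]_i = R(i, h_i(u)), \qquad \text{where} \quad h_i(u) = \sum_{B :\, i \in \var(B)} u_B.
$$
Thus $X^t = X[u^t]$ for $u^t = e_{B^1} + \dots + e_{B^t}$.

\begin{definition}
\label{v-def}
The arc $u \to u + e_B$ is \emph{open} if $B$ holds on $X[u]$. A point is \emph{reachable} if a path of open arcs leads to it from $0$. For a reachable point $u$, let $\In(u)$ be the set of $C \in \cB$ such that $u - e_C$ is a reachable point and the arc $u - e_C \to u$ is open. For $\cA \subseteq \cB$, let
$$
V(\cA) = \{ u : \text{$u$ is reachable and } \In(u) \subseteq \cA \}.
$$
\end{definition}

These notions depend on the table alone. Every point $u^t$ is reachable, whatever the selection rule. Also, $V(\emptyset) = \{0\}$.

\begin{proposition}
\label{fresh-prop}
For a fixed point $u$, the event $u \in V(\cA)$ is determined by the cells $R(i,j)$ with $j < h_i(u)$. In particular, it is independent of $X[u]$.
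\end{proposition}
\begin{proof}
The event depends only on the arcs $v \to v + e_C$ with $v + e_C \leq u$ coordinatewise. Such an arc is decided by the cells $R(i, h_i(v))$ with $i \in \var(C)$, and for these $i$ we have $h_i(v) < h_i(v + e_C) \leq h_i(u)$.
\end{proof}

\begin{proposition}
\label{swap-prop}
If $u$ is reachable and $B$ holds on $X[u]$, then $\In(u) \subseteq \In(u + e_B) \cup N(B)$.
\end{proposition}
\begin{proof}
Let $C \in \In(u) \setminus N(B)$, and put $v = u - e_C$. Then $v$ is reachable, and the path $v \to v + e_C \to v + e_C + e_B$ is open. As $B$ and $C$ share no variable, a step in either direction does not affect the truth of the other event. So the path $v \to v + e_B \to v + e_B + e_C$ is open too, and $C \in \In(u + e_B)$.
\end{proof}

\begin{proposition}
\label{back-prop}
For every reachable point $u$ and every $\cA \subseteq \cB$, some $v \in V(\cA)$ agrees with $u$ in all the coordinates belonging to $\cA$.
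\end{proposition}
\begin{proof}
While there is some $C \in \In(u) \setminus \cA$, replace $u$ by the reachable point $u - e_C$. Each step decreases $|u|$, so the process stops.
\end{proof}

\subsection{Counting reachable points}
Write $\cA - B$ for $\cA \setminus \{B\}$. Sorting independent sets by whether they contain $B$ gives
\begin{equation}
\label{z1}
Z(\cA) = Z(\cA - B) + \mu(B)\, Z(\cA \setminus N(B)) \qquad \text{for $B \in \cA$.}
\end{equation}
An independent subset of $\cA \cup N(B)$ splits into independent subsets of $N(B)$ and of $\cA \setminus N(B)$. So, by (\ref{criterion}), all $\cA$ and $B$ satisfy
\begin{equation}
\label{z2}
P_\Omega(B)\, Z(\cA \cup N(B)) \leq \theta(B)\, Z(\cA \setminus N(B)) \leq \mu(B)\, Z(\cA \setminus N(B)).
\end{equation}

\begin{lemma}
\label{count-lemma}
Under (\ref{criterion}), we have $\bE\, |V(\cA)| \leq Z(\cA)$ for all $\cA \subseteq \cB$.
\end{lemma}
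\begin{proof}
Let $f_k(\cA) = \sum_{|u| < k} P(u \in V(\cA))$. It suffices to show that $f_k(\cA) \leq Z(\cA)$ for all $k$. We use induction on $k$ and, for fixed $k$, on $|\cA|$. The cases $k = 0$ and $\cA = \emptyset$ are clear.

Otherwise, fix some $B \in \cA$. Any point $w \in V(\cA) \setminus V(\cA - B)$ has $B \in \In(w)$. So $w = u + e_B$, where $u$ is reachable and $B$ holds on $X[u]$. By Proposition~\ref{swap-prop}, $u \in V(\cA \cup N(B))$. By Proposition~\ref{fresh-prop}, for a fixed $u$ this last event is independent of whether $B$ holds on $X[u]$. Summing over $u$, we get
\begin{equation}
\label{recurrence}
f_k(\cA) \leq f_k(\cA - B) + P_\Omega(B)\, f_{k-1}(\cA \cup N(B)).
\end{equation}
By induction, the right side is at most $Z(\cA - B) + P_\Omega(B)\, Z(\cA \cup N(B))$. By (\ref{z2}) and (\ref{z1}), this is at most $Z(\cA)$.
\end{proof}

\subsection{The bound for intermediate states}
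\begin{proof}[Proof of Theorem~\ref{main-thm}]
For any event $F$, the values of $X[u]$ on $\var(F)$ depend on $u$ only through its coordinates in $N(F)$.

Let $\cA = N(B) \cup N(E)$. Consider a time $t$ at which $B^t = B$ and $E(X^t)$ holds. Then $B$ holds on $X[u^{t-1}]$ and $E$ holds on $X[u^{t-1} + e_B]$. Applying Proposition~\ref{back-prop} to $u^{t-1}$, we obtain a point $v$ such that
\begin{equation}
\label{three}
v \in V(\cA), \qquad \text{$B$ holds on $X[v]$}, \qquad \text{$E$ holds on $X[v + e_B]$}.
\end{equation}
Different times $t$ give different points $v$, because $v_B = u^{t-1}_B$ is the number of earlier resamplings of $B$.

For a fixed $v$, the three conditions in (\ref{three}) involve disjoint cells of the table. The first uses cells $R(i,j)$ with $j < h_i(v)$. The second uses $R(i,h_i(v))$ for $i \in \var(B)$. The third uses $R(i,h_i(v)+1)$ for $i \in \var(B)$, and $R(i,h_i(v))$ for $i \notin \var(B)$. So they are independent, and
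\begin{equation}
\label{raw}
\sum_{t \geq 1} P\bigl( B^t = B \wedge E(X^t) \bigr) \leq \sum_v P(v \in V(\cA))\, P_\Omega(B)\, P_\Omega(E) \leq P_\Omega(B)\, P_\Omega(E)\, Z\bigl(N(B) \cup N(E)\bigr)
\end{equation}
by Lemma~\ref{count-lemma}. Now (\ref{z2}), applied to the set $N(E)$, gives the first inequality in (\ref{main1}). The second holds because $Z$ is monotone.

Similarly, if $E$ holds on some $X^t$, then by Proposition~\ref{back-prop} it holds on $X[v]$ for some $v \in V(N(E))$. By Proposition~\ref{fresh-prop} and Lemma~\ref{count-lemma}, the expected number of such $v$ is $P_\Omega(E)\, \bE\,|V(N(E))| \leq \theta(E)$. This proves (\ref{main2}).
\end{proof}

\section{Searching for true bad events}
\label{search-sec}
We use the cost model of \cite{hs}, which charges for finding true bad events and neglects the resampling itself. A search procedure has \emph{event-decomposition} $(c_i, A_i)_i$, where the $A_i$ are events and $c_i \geq 0$, if its expected time on each fixed configuration $X$ is at most $\sum_i c_i [A_i(X)]$. Here $[\,\cdot\,]$ denotes an indicator. The expectation is over the random bits of the call, which are taken to be independent of the run up to that call.

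The two parts of the next theorem are Theorems 3.1 and 3.5 of \cite{hs}.

\begin{theorem}
\label{time-thm}
Assume (\ref{criterion}).
\begin{enumerate}
\item[(a)] Suppose each of $X^0, X^1, \dots$ is searched for true bad events by a procedure with event-decomposition $(c_i, A_i)_i$. Then the expected running time is at most
$$
\Bigl( 1 + \sum_{B \in \cB} \mu(B) \Bigr) \sum_i c_i\, \theta(A_i).
$$
\item[(b)] Suppose instead that we maintain a list of the true bad events, and that after each resampling of $B$ we find the true members of $N(B)$ by a procedure with event-decomposition $(c_{B,i}, A_{B,i})_i$. Then the expected running time, apart from initialization, is at most
$$
\sum_{B \in \cB} \mu(B) \sum_i c_{B,i}\, \theta(A_{B,i}).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
In (b), the expected total cost of the calls is at most
$$
\sum_{B \in \cB} \sum_i c_{B,i} \sum_{t \geq 1} P\bigl( B^t = B \wedge A_{B,i}(X^t) \bigr),
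$$
and (\ref{main1}) bounds the innermost sum by $\mu(B)\, \theta(A_{B,i})$. In (a), the same calculation with $(c_{B,i}, A_{B,i}) = (c_i, A_i)$ covers the calls at times $t \geq 1$. The call on $X^0$ has expected cost at most $\sum_i c_i P_\Omega(A_i) \leq \sum_i c_i\, \theta(A_i)$.
\end{proof}

\section{Avoiding most of the bad events}
\label{partial-sec}
When (\ref{criterion}) fails, Harris \& Srinivasan thin out the bad events with auxiliary coins. Their reduction \cite[Theorem 6.1]{hs} needs nothing beyond Theorem~\ref{main-thm}, and we include it for completeness.

\begin{theorem}
\label{partial-thm}
Let $\mu : \cB \to [0,\infty)$ be arbitrary. There is a resampling algorithm which resamples each $B \in \cB$ at most $\mu(B)$ times in expectation, and whose output satisfies $B$ with probability at most $\max(0, \theta(B) - \mu(B))$.
\end{theorem}
\begin{proof}
For each $B$, add a Bernoulli variable $Y_B$ of mean $q_B = \min(1, \mu(B)/\theta(B))$, where $q_B = 1$ if $\theta(B) = 0$. Run MT on the events $B' = B \wedge (Y_B = 1)$, with weights $\mu(B)$. The dependency relation is unchanged. Writing $\theta'$ for the new version of $\theta$, we have $\theta'(B') = q_B\, \theta(B) \leq \mu(B)$, so Theorem~\ref{main-thm} applies and bounds the number of resamplings. If $B$ holds at termination, then so does $B \wedge (Y_B = 0)$. By (\ref{main2}), this has probability at most $(1 - q_B)\, \theta(B) = \max(0, \theta(B) - \mu(B))$.
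\end{proof}

\section{R\'enyi entropy of the output}
\label{entropy-sec}
For a distribution $\mathcal V$ and $\rho > 1$, let $H_\rho(\mathcal V) = \frac{1}{1-\rho} \ln \sum_x P_{\mathcal V}(x)^\rho$. The following is \cite[Theorem 7.2]{hs}, deduced from (\ref{main2}) in the same way as there.

\begin{theorem}
Under (\ref{criterion}), the output distribution $\Omega'$ of the MT algorithm satisfies
$$
H_\rho(\Omega') \geq H_\rho(\Omega) - \frac{\rho}{\rho - 1} \ln Z(\cB).
$$
\end{theorem}
\begin{proof}
For each configuration $x$, applying (\ref{main2}) to the event $X = x$ gives $P_{\Omega'}(x) \leq Z(\cB)\, P_\Omega(x)$. Raise this to the power $\rho$, sum over $x$, take logarithms, and divide by $1 - \rho < 0$.
\end{proof}

\section{Other forms of the LLL}
\label{other-sec}

\subsection{Shearer's criterion}
Define $Q(\cS)$ like $Z(\cS)$, but with weights $-P_\Omega(B)$ in place of $\mu(B)$. Shearer's criterion \cite{shearer} asks that $Q(\cS) > 0$ for all $\cS \subseteq \cB$. Assume this instead of (\ref{criterion}), and put $\tilde Z(\cA) = Q(\cB \setminus \cA)/Q(\cB)$. Then $\tilde Z$ is positive and $\tilde Z(\emptyset) = 1$. For $B \in \cA$, the identity (\ref{z1}), applied to $Q$ and the set $(\cB \setminus \cA) \cup \{B\}$, rearranges to
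$$
\tilde Z(\cA) = \tilde Z(\cA - B) + P_\Omega(B)\, \tilde Z(\cA \cup N(B)).
$$
So the induction on (\ref{recurrence}) gives $\bE\,|V(\cA)| \leq \tilde Z(\cA)$. Hence (\ref{raw}) and (\ref{main2}) hold with $\tilde Z$ in place of $Z$. Taking $E$ to be the sure event in (\ref{raw}) recovers the bound of Kolipaka \& Szegedy \cite{ks} on the expected number of resamplings.

\subsection{Lopsided dependency}
The $k$-SAT application in \cite{hs} uses a sparser dependency relation. Suppose that $E$ and all the bad events are conjunctions of conditions $X_i = a$. Call two such events adjacent if they are equal or if they require different values of some variable, and define neighborhoods and independent sets accordingly. Theorem~\ref{main-thm} remains true. Disjointness of variables was used in only two places, and in both we can use the following fact instead.
\begin{quote}
Suppose that $C$ holds on $X[v]$, and that a conjunction $F$ not adjacent to $C$ holds on $X[v + e_C]$. Then $F$ holds on $X[v]$. If $F \in \cB$, then also $C$ holds on $X[v + e_F]$.
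\end{quote}
Indeed, for each shared variable $i$, both $R(i,h_i(v))$ and $R(i,h_i(v)+1)$ equal the value that $C$ and $F$ require.

The first place is Proposition~\ref{swap-prop}, which follows by taking $F = B$. The second is the claim that the backward steps of Proposition~\ref{back-prop} preserve the events of interest. For (\ref{main2}), take $F = E$. For (\ref{three}), consider a step from $v + e_C$ to $v$ with $C \notin N(B) \cup N(E)$. Taking $F = B$ shows that $B$ holds on $X[v]$ and that $C$ holds on $X[v + e_B]$. Taking $F = E$ at the point $v + e_B$ then shows that $E$ holds on $X[v + e_B]$.

\end{document}
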